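\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{assump}[theo]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\arsinh}{arsinh}

\title{Contraction of Riccati flows up to the critical level, and Hespanha's problem on the $L^2$-gain under dwell time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Switched linear system, $L^2$-gain, dwell time, indefinite Riccati flow, Thompson's metric, max-plus method}

\begin{document}

\begin{abstract}
Let $g(\tau)$ be the $L^2$-gain of a switched linear system whose switches are at least $\tau$ apart. Hespanha asked how to compute $g$, and whether it is convex, smooth, or at least continuous. We show that at the level $(1+\eps)g(\tau)$ the indefinite Riccati flow, reflected about a supersolution, contracts Thompson's metric at a rate of order $\sqrt\eps$, uniformly in the switching. Following Qu's analysis of max-plus methods, we deduce an algorithm which computes $g(\tau)$ within $O(\eps)$ for every exponentially stable system, in $O(\eps^{-1/2}\log(1/\eps))$ iterations per test. Its cost is polynomial in $1/\eps$ in fixed dimension. We also answer the question on the shape of $g$. It is locally semiconvex wherever the system is exponentially stable, but it can be nonconvex, and it can be nondifferentiable on a dense set. At a marginally stable dwell time it can jump between two finite values.
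\end{abstract}

\maketitle

\section{Introduction}

\subsection{Induced gains of switched systems}
The $L^2$-gain measures how much a system amplifies the energy of a disturbance. For a time-invariant linear system it is the $H^\infty$ norm, which is found by testing the solvability of one Riccati equation. We consider instead the switched system
\begin{equation}\label{sys}
\dot x=A_{\mu(t)}x+B_{\mu(t)}u,\qquad y=C_{\mu(t)}x,\qquad x(0)=0\in\R^n,
\end{equation}
where $\mu$ takes values in $\M=\{1,\dots,M\}$ and every $A_m$ is Hurwitz. Let $\D_\tau$ be the set of piecewise constant signals whose discontinuities are at least $\tau>0$ apart. The gain under the \emph{dwell time} $\tau$ is
$$
g(\tau):=\sup_{\mu\in\D_\tau}\ \sup_{0\ne u\in L^2}\frac{\|y\|_2}{\|u\|_2}\in[0,+\infty].
$$
This nonincreasing function describes the trade-off between the speed of switching and the attenuation of disturbances.

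The computation of such gains was posed by Hespanha and Morse in the 1999 collection of open problems in control~\cite{HM}. Hespanha restated it as Problem~4.1 of the 2004 collection~\cite{Hes04}. The problem is to compute $g$, and it comes with three questions. The first two concern stability: when is $g$ bounded, and where is its vertical asymptote when it is not? The third asks whether $g$ is convex, whether it is smooth, and whether it is even continuous.

\subsection{Main contributions}
We treat the computation of $g$ and the third question. Call $\tau$ \emph{stable} if the system without input is exponentially stable, uniformly over $\D_\tau$.

For a stable $\tau$ and any level $\gamma\geq(1+\eps)g(\tau)$, we show that the associated Riccati flow is a contraction in a Thompson metric, with rate $c\sqrt\eps$ (Theorem~\ref{th-contr}). Given the constants of stability and reachability of the system, a max-plus iteration with pruning then computes $g(\tau)$ within $O(\eps)$ using at most
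$$
\min\Big\{(M/\eps)^{L\eps^{-1/2}\log(1/\eps)},\ M(L/\eps)^{7n^2}\Big\}
$$
Riccati integrations and matrix comparisons (Theorem~\ref{th-algo}). The number $L$ depends on the system only through those constants and a bound on its matrices.

Near every stable dwell time, $g$ is a convex function minus a quadratic one (Theorem~\ref{th-semi}). In particular it is locally Lipschitz there. The three properties in Hespanha's question all fail in general (Theorem~\ref{th-ex}):
\begin{itemize}
\item every continuous, nonnegative, nonincreasing function on a compact interval is a uniform limit of gain functions, so $g$ need not be convex;
\item $g$ can be nondifferentiable on a dense subset of $(1,\infty)$;
\item $g$ can have a jump with finite values on both sides.
\end{itemize}

\subsection{Comparison with earlier results}
Hespanha~\cite{Hes03} computed $\lim_{\tau\to\infty}g(\tau)$. The closest work on his questions is by Chitour, Mason and Sigalotti~\cite{CMS}. They related the finiteness of $g$ to the stability of a minimal realization, observed that a finite gain is compatible with marginal stability, and proved that $g$ is right-continuous. To our knowledge, left-continuity, differentiability and convexity had remained open.

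On the computational side, Margaliot and Hespanha~\cite{MH} gave a variational approach, and Hirata and Hespanha~\cite{HH} used storage functions that are suprema of quadratic forms. Geromel and Colaneri~\cite{GC} obtained upper bounds from matrix inequalities. The hierarchies of Lee and Dullerud~\cite{LD}, in discrete time, and of Chesi and Colaneri~\cite{CC} become exact as a memory length or a degree grows. We know of no a priori bound on the memory or degree that they need for a given accuracy.

Our method comes from Qu's analysis~\cite{Qu} of the max-plus algorithm of McEneaney~\cite{McE}. Qu's idea is that Riccati flows contract Thompson's metric uniformly in the switching, that this passes to maxima of quadratic forms, and that truncation and pruning errors therefore do not accumulate. The contraction used in~\cite{Qu} is due to Gaubert and Qu~\cite{GQ}. It requires dissipative matrices $A_m$, positive definite running costs, and a level above a small-gain bound. That bound generally exceeds the gain, so the result cannot be used to locate $g(\tau)$.

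We remove these restrictions by moving the apex of the cone from $0$ to a supersolution that depends on the switching signal. The difference of two Riccati solutions satisfies an equation of standard sign, a fact already used by Willems~\cite{Wil}. Such equations contract Thompson's metric~\cite{LW,LL}. However, their instantaneous rate is here only of order $\eps$ when $B_m$ is not surjective. The rate $\sqrt\eps$ comes from an estimate of the costate over long time windows. Our stopping rule is in the spirit of the relaxed dynamic programming of Lincoln and Rantzer~\cite{LR}. The results on the shape of $g$ are proved by separate, direct arguments.

Section~\ref{s-pb} sets up the problem and the max-plus test, and Section~\ref{s-contr} proves the contraction. Section~\ref{s-err} contains the error and complexity estimates, and Section~\ref{s-shape} the results on the shape of $g$. The technical lemmas are proved in Section~\ref{s-tech}. Section~\ref{s-dis} discusses sharpness and scope.

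\section{Problem statement}\label{s-pb}

\subsection{Problem class}
Matrix norms are operator norms, and $\leq$ is the Loewner order. Let $\beta\geq1$ bound all the $\|A_m\|$, $\|B_m\|$ and $\|C_m\|$. Let $\Phi_\mu(t,s)$ be the transition matrix of $\dot x=A_\mu x$.

A \emph{letter} is a pair $a=(m,t)\in\M\times[\tau,2\tau]$, which prescribes the mode $m$ during a time $t$. A \emph{word} $w$ is a finite sequence of letters, read in the order of time, and $|w|$ is its number of letters. Consecutive letters may have the same mode. Every interval of length at least $\tau$ splits into intervals with lengths in $[\tau,2\tau]$. Since $x(0)=0$, the first interval of a signal can be prolonged backwards with zero input. Hence $g(\tau)$ is the least $\gamma$ such that $\|y\|_2\leq\gamma\|u\|_2$ along every word.

\begin{assump}\label{as1}
The dwell time $\tau$ is stable: there are $K\geq1$ and $\alpha>0$ such that $\|\Phi_\mu(t,s)\|\leq Ke^{-\alpha(t-s)}$ for all $\mu\in\D_\tau$ and $t\geq s\geq0$.
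\end{assump}

\begin{assump}\label{as2}
There is $\rho\geq1$ such that the unit ball of $\R^n$ lies in the convex hull of the states reached from $0$, at the end of a word, with $\|u\|_2\leq\rho$.
\end{assump}

The second assumption causes no loss of generality. The span of the states reached at the ends of words contains the range of each $B_m$. It is invariant under $e^{tA_m}$ for $t\in[\tau,2\tau]$, hence under $A_m$. We may therefore restrict~\eqref{sys} to this span. The convex hull in question is then symmetric and spans the space, so it contains the unit ball for large $\rho$.

We write $L$ for positive constants that depend only on $\tau,K,\alpha,\beta,\rho$ and may change from line to line. Put $\omega=K/\alpha$, and note that $\omega\beta\geq1$. The operator $(Wf)(t)=\int_0^t\Phi_\mu(t,s)f(s)\,ds$ has norm at most $\omega$ on $L^2$. Thus
\begin{equation}\label{crude}
\|x\|_2\leq\omega\beta\|u\|_2,\qquad g(\tau)\leq\omega\beta^2 .
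\end{equation}
Let $z$ be a scalar function with $\|z\|_\infty\leq1/(2\omega\beta)$. The system $\dot x=(1+z)(A_\mu x+B_\mu u)$, $y=C_\mu x$, obtained by a change of time, has the input-output operator
\begin{equation}\label{Gz}
G_\mu(z)=C_\mu(I-WzA_\mu)^{-1}W(1+z)B_\mu ,
\end{equation}
where the inverse is given by its Neumann series.

\subsection{Riccati flows}
Fix a level $\gamma>0$. For $\xi\geq0$ and a word $w$ of duration $T$, consider along $w$ the equation
\begin{equation}\label{ric}
-\dot P=A^\top P+PA+PBB^\top P+\gamma^{-2}C^\top C+\xi I .
\end{equation}
Let $R^\xi_w[Q]$ be the value $P(0)$ when $P(T)=Q$. Then $R^\xi_{wv}=R^\xi_w\circ R^\xi_v$. As long as the solution exists, completion of the square gives
\begin{equation}\label{value}
x_0^\top R^\xi_w[Q]x_0=\sup_u\Big\{\int_0^T\big(\gamma^{-2}|y|^2+\xi|x|^2-|u|^2\big)dt+x(T)^\top Qx(T)\Big\},\quad x(0)=x_0.
\end{equation}
So $R_w^\xi[Q]$ is nondecreasing in $\xi$ and $Q$, and is nonnegative if $Q\geq0$. A solution with $Q\geq0$ exists on the whole word whenever a solution with larger $\xi$ and $Q$ does.

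\subsection{The max-plus test}
Fix $\eps\in(0,1/2]$ and set
\begin{equation}\label{param}
\eta=\frac{\eps}{4\omega^2\beta^2},\qquad \lambda=\rho^2e^{4\beta\tau},\qquad \delta=\eta\tau e^{-2(\beta+\beta^2\lambda)\tau}.
\end{equation}
Note that $\eta\leq1$ and $\delta\leq1\leq\lambda$. For an integer $J$, let $\A_J$ be the finite set of letters with durations $\tau(1+j/J)$, $0\leq j\leq J$. Let $g_J$ be the gain over the words on $\A_J$.

Given a number of iterations $N\geq1$ and a pruning tolerance $\theta>0$, the \emph{test at level $\gamma$} is as follows.
\begin{enumerate}
\item Put $\Omega_0=\{0\}$. For $k<N$, let $\Omega_{k+1}$ be a maximal subset of
$$\{R^\eta_a[P]:a\in\A_J,\ P\in\Omega_k\}$$
whose elements are at mutual distance more than $\theta$.
\item The test \emph{succeeds} if for all $a\in\A_J$ and $P\in\Omega_N$ there is $Q\in\Omega_N$ with $R^0_a[P]\leq Q$.
\end{enumerate}
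The test \emph{fails} otherwise. It also fails as soon as one of the Riccati solutions leaves the order interval $[0,\lambda I]$.

Suppose that the test succeeds, and put $V(x)=\max_{P\in\Omega_N}x^\top Px\geq0$. By~\eqref{value}, on each letter of $\A_J$,
$$
\int\big(\gamma^{-2}|y|^2-|u|^2\big)dt+V(x_{\rm end})\leq V(x_{\rm start}).
$$
Summing along a word, starting from $x=0$, we obtain
\begin{equation}\label{sound}
\text{success at level }\gamma\ \Longrightarrow\ g_J\leq\gamma .
\end{equation}

\section{Contraction of the Riccati flow up to the critical level}\label{s-contr}

In this section Assumptions~\ref{as1} and~\ref{as2} hold, and $\gamma\geq(1+\eps)g(\tau)$.

\subsection{Thompson's metric and the supersolution}
Thompson's distance between positive definite matrices is
$$
d_T(X,Y)=\max_{x\neq0}\Big|\log\frac{x^\top Xx}{x^\top Yx}\Big| .
$$
We apply it to the differences between a supersolution and solutions of~\eqref{ric}.

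Let $\bar P(t)$ and $P(t)$ solve~\eqref{ric} along the same word, with parameters $\xi+\eta$ and $\xi$ respectively. Put $Z=\bar P-P$ and $A_P=A+BB^\top P$. Subtracting the two equations gives
$$
-\dot Z=A_P^\top Z+ZA_P+ZBB^\top Z+\eta I .
$$
Along a solution of $\dot x=A_Px$, the quantities $E=x^\top Zx$ and $\zeta=Zx$ therefore satisfy
\begin{equation}\label{energy}
\dot E=-\eta|x|^2-|B^\top\zeta|^2,\qquad
\dot\zeta=-A^\top\zeta-\bar PBB^\top\zeta-\eta x .
\end{equation}
The next lemma is proved in Section~\ref{p-bound}.

\begin{lemma}\label{l-bound}
For every word $v$ and $\xi\in[0,2\eta]$, the solution defining $R_v^\xi[0]$ exists and stays in $[0,\lambda I]$. Write $P_v=R^\eta_v[0]$ and $\bar P_v=R_v^{2\eta}[0]$. Then, for every letter $a$,
$$
P_{av}\leq\bar P_{av}-\delta I,\qquad R^0_a[P_v]\leq P_{av}-\delta I .
$$
\end{lemma}

\subsection{Contraction rate}
Put $L_0=K\sqrt{\lambda/(2\alpha)}+\omega(\lambda\beta+1)$ and $\kappa=1/(eL_0)$.

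\begin{theo}\label{th-contr}
Let $v,w$ be words, and let $T$ be the duration of $w$. If $0\leq Q_i<\bar P_v$ for $i=0,1$, then $R_w^\eta[Q_i]<\bar P_{wv}$ and
$$
d_T\big(\bar P_{wv}-R^\eta_w[Q_0],\ \bar P_{wv}-R^\eta_w[Q_1]\big)\leq e^{1-\kappa\sqrt\eta\,T}\,d_T\big(\bar P_v-Q_0,\ \bar P_v-Q_1\big).
$$
\end{theo}

\begin{proof}
Let $\bar P(t)$ be the solution along $w$ with parameter $2\eta$ and terminal value $\bar P_v$.We first consider one solution $P(t)$ with parameter $\eta$ and $0\leq P(T)<\bar P_v$. By Lemma~\ref{l-bound} and monotonicity, $0\leq P(t)\leq\bar P(t)\leq\lambda I$. By~\eqref{energy}, $E(t)\geq E(T)>0$ along every nonzero closed-loop trajectory. Hence $0<Z(t)\leq\lambda I$, and so $|\zeta|^2\leq\lambda E$.

Take $[t_0,t_1]\subset[0,T]$, and let $\|\cdot\|_2$ denote the norm on this interval. The first identity in~\eqref{energy} gives
$$
\eta\|x\|_2^2+\|B^\top\zeta\|_2^2\leq E(t_0).
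$$
The second one gives
$$
\zeta(t)=\Phi_\mu(t_1,t)^\top\zeta(t_1)+\int_t^{t_1}\Phi_\mu(s,t)^\top\big(\bar PBB^\top\zeta+\eta x\big)(s)\,ds .
$$
By Assumption~\ref{as1} and Young's convolution inequality,
$$
\|\zeta\|_2\leq\frac K{\sqrt{2\alpha}}|\zeta(t_1)|+\omega\big(\lambda\beta\|B^\top\zeta\|_2+\eta\|x\|_2\big)\leq L_0\sqrt{E(t_0)} .
$$
Since $E=x^\top\zeta$ is nonincreasing,
$$
(t_1-t_0)E(t_1)\leq\int_{t_0}^{t_1}E\,dt\leq\|x\|_2\|\zeta\|_2\leq\frac{L_0}{\sqrt\eta}E(t_0).
$$
Thus $E$ is divided by at least $e$ on every interval of length $1/(\kappa\sqrt\eta)$. It follows that
\begin{equation}\label{decay}
E(T)\leq e^{1-\kappa\sqrt\eta\,T}E(0).
\end{equation}

Now put $X_i=\bar P_v-Q_i$ and $d=d_T(X_0,X_1)$. For $s\in[0,1]$ let
$$
X_s=X_0^{1/2}\big(X_0^{-1/2}X_1X_0^{-1/2}\big)^sX_0^{1/2}.
$$
Diagonalizing $X_0^{-1/2}X_1X_0^{-1/2}$ shows that
$$
-d\,X_s\leq\partial_sX_s\leq d\,X_s,\qquad 0<X_s\leq(1-s)X_0+sX_1\leq\bar P_v .
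$$
So~\eqref{decay} applies to the solution $P_s(t)$ with terminal value $\bar P_v-X_s$. Write $Z_s=\bar P-P_s$. Differentiating~\eqref{ric} in $s$ shows that $x^\top(\partial_sZ_s)x$ is constant in time along $\dot x=A_{P_s}x$. For the trajectory starting at $x_0\neq0$, we get
$$
\big|\partial_s\log\big(x_0^\top Z_s(0)x_0\big)\big|=\frac{|x(T)^\top(\partial_sX_s)x(T)|}{E(0)}\leq d\,\frac{E(T)}{E(0)}\leq d\,e^{1-\kappa\sqrt\eta\,T}.
$$
Integrating over $s\in[0,1]$ proves the theorem.
\end{proof}

\subsection{Propagation of an error along a word}
Set $q=e^{-\kappa\tau\sqrt\eta}$ and $\Lambda=2e\lambda/\delta$.

\begin{coro}\label{c-prop}
Suppose that $0\leq Q_0\leq Q_1\leq\bar P_v-\frac\delta2I$ for some word $v$, and that $Q_1-Q_0\leq rI$. Then, for every word $w$,
$$
R_w^\eta[Q_1]\leq R_w^\eta[Q_0]+\Lambda q^{|w|}r\,I .
$$
\end{coro}

\begin{proof}
We have $d_T(\bar P_v-Q_0,\bar P_v-Q_1)\leq\log(1+2r/\delta)\leq2r/\delta$. By Theorem~\ref{th-contr}, the matrices $Y_i=\bar P_{wv}-R^\eta_w[Q_i]$ are at distance $d\leq2e\,q^{|w|}r/\delta$. Therefore $Y_0-Y_1\leq(1-e^{-d})Y_0\leq d\lambda I$.
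\end{proof}

\section{Error estimates and computation of the gain}\label{s-err}

We call \emph{elementary operation} the integration of~\eqref{ric} over one letter, with detection of an exit from $[0,\lambda I]$, or the comparison of two matrices in norm or in order. Our first main result is the following.

\begin{theo}\label{th-algo}
Let Assumptions~\ref{as1} and~\ref{as2} hold, with $K,\alpha,\beta,\rho$ given, and let $\eps\in(0,1/2]$. There is an explicit choice of $J$, $\theta$ and $N\leq L\eps^{-1/2}\log(1/\eps)$ for which bisection on $\gamma$, using the max-plus test, returns a number within $L\eps$ of $g(\tau)$. The number of elementary operations is at most
$$
\min\Big\{(M/\eps)^{L\eps^{-1/2}\log(1/\eps)},\ M(L/\eps)^{7n^2}\Big\}.
$$
\end{theo}

There are three sources of error. The first is the restriction to finitely many durations. Its estimate is proved in Section~\ref{p-grid}.

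\begin{lemma}\label{l-grid}
If $J\geq2\omega\beta$, then $g_J\leq g(\tau)\leq g_J+L/J$.
\end{lemma}

The other two are the finite horizon and the pruning. As in~\cite{Qu}, the contraction makes the first exponentially small and the second independent of the number of iterations.

\begin{prop}\label{p-err}
Suppose that $\gamma\geq(1+\eps)g(\tau)$ and $\theta\leq\delta/2$.
\begin{enumerate}
\item[(i)] For all words $w,v$ we have $P_{wv}\leq P_w+\Lambda\lambda q^{|w|}I$.
\item[(ii)] For every word $w$ on $\A_J$ with $|w|=k\leq N$, there is $Q\in\Omega_k$ such that $P_w\leq Q+\frac{\Lambda\theta}{1-q}I$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) We may assume that $v$ is not empty. By Lemma~\ref{l-bound}, Corollary~\ref{c-prop} applies with $Q_0=0$, $Q_1=P_v$ and $r=\lambda$.

(ii) Every element of $\Omega_j$ has the form $P_v$ with $|v|=j$. In particular no solution leaves $[0,\lambda I]$. Write $w=a_k\cdots a_1$ and $w_j=a_k\cdots a_{j+1}$. Starting from $Q_0=0$, use the maximality of $\Omega_j$ to choose $Q_j\in\Omega_j$ with $R^\eta_{a_j}[Q_{j-1}]\leq Q_j+\theta I$.

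If $j\geq1$ and $Q_j=P_v$, then $Q_j+\theta I\leq\bar P_v-\frac\delta2I$. By monotonicity and Corollary~\ref{c-prop},
$$
R^\eta_{w_{j-1}}[Q_{j-1}]\leq R^\eta_{w_j}[Q_j+\theta I]\leq R^\eta_{w_j}[Q_j]+\Lambda q^{k-j}\theta I .
$$
Summing over $j=1,\dots,k$ gives the claim, with $Q=Q_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-algo}]
Choose
$$
J=\Big\lceil\frac{2\omega\beta}\eps\Big\rceil,\qquad N=\Big\lceil\frac{\log(2\Lambda\lambda/\delta)}{\kappa\tau\sqrt\eta}\Big\rceil,\qquad \theta=\frac{\delta(1-q)}{2\Lambda}.
$$
These numbers do not depend on $\gamma$. By~\eqref{param}, $N\leq L\eps^{-1/2}\log(1/\eps)$ and $\eps^{5/2}/L\leq\theta\leq\delta/2$.

We claim that the test succeeds whenever $\gamma\geq(1+\eps)g(\tau)$. Let $P_w\in\Omega_N$ and $a\in\A_J$, and let $w'$ consist of the first $N$ letters of $aw$. Lemma~\ref{l-bound} and the two parts of Proposition~\ref{p-err} give some $Q\in\Omega_N$ with
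$$
R_a^0[P_w]\leq P_{aw}-\delta I\leq P_{w'}-\tfrac\delta2I\leq Q .
$$
The solution defining $R^0_a[P_w]$ lies below the one defining $P_{aw}$, so it stays in $[0,\lambda I]$. This proves the claim.

Start with $[\gamma_-,\gamma_+]=[0,\omega\beta^2]$ and run the test at the midpoint. Replace $\gamma_+$ by the midpoint after a success, and $\gamma_-$ after a failure. By the claim, \eqref{crude}, \eqref{sound} and Lemma~\ref{l-grid}, at all times
$$
\gamma_-\leq(1+\eps)g(\tau),\qquad g(\tau)\leq\gamma_++L\eps .
$$
After at most $L\log(1/\eps)$ tests we have $\gamma_+-\gamma_-\leq\eps$, and so $|\gamma_+-g(\tau)|\leq L\eps$.

Each test costs at most $LN|\A_J|\max_k|\Omega_k|^2$ operations, and $|\A_J|\leq LM/\eps$. The first bound follows from $|\Omega_k|\leq|\A_J|^N$. Moreover $\Omega_k$ is a $\theta$-separated subset of a ball of radius $\lambda$ in the space of symmetric matrices. Comparing volumes gives $|\Omega_k|\leq(1+2\lambda/\theta)^{n(n+1)/2}$, which yields the second bound.
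\end{proof}

\section{Shape of the gain function}\label{s-shape}

The next two theorems answer Hespanha's third question.

\begin{theo}\label{th-semi}
If $\tau_0$ is stable, there is $L>0$ such that $\tau\mapsto g(\tau)+L\tau^2$ is finite and convex in a neighborhood of $\tau_0$. In particular, near $\tau_0$, the function $g$ is Lipschitz, has one-sided derivatives everywhere, and is differentiable outside a countable set.
\end{theo}

\begin{theo}\label{th-ex}
There are systems~\eqref{sys}, with one input and Hurwitz matrices $A_m$, having each of the following properties.
\begin{enumerate}
\item[(a)] The function $g$ is arbitrarily close, uniformly on a given interval $[\tau_1,\tau_2]\subset(0,\infty)$, to a given continuous, nonnegative, nonincreasing function. In particular $g$ need not be convex. This occurs already with $n=2$ and $M=3$.
\item[(b)] With $n=4$ and $M=5$, the function $g$ is nondifferentiable at every point of a dense subset of $(1,\infty)$.
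\item[(c)] With $M=4$, the function $g$ equals $1$ on $[1,\infty)$, while $1<\lim_{\tau\uparrow1}g(\tau)<\infty$.
\end{enumerate}
In \textup{(a)} and \textup{(b)} the system is exponentially stable under arbitrary switching.
\end{theo}

\subsection{Semiconvexity}
\begin{proof}[Proof of Theorem~\ref{th-semi}]
For a constant $z$, the signals of $\D_{(1+z)\tau_0}$ are the maps $t\mapsto\mu(t/(1+z))$ with $\mu\in\D_{\tau_0}$. This change of time multiplies $\|u\|_2$ and $\|y\|_2$ by the same factor. Hence, with the notation~\eqref{Gz} at the dwell time $\tau_0$,
$$
g((1+z)\tau_0)=\sup_{\mu\in\D_{\tau_0}}\ \sup_{\|u\|_2=\|f\|_2=1}\langle f,G_\mu(z)u\rangle .
$$
The operators $G_\mu(z)$ are analytic in $z$ and bounded, uniformly in $\mu$, on the disc $|z|\leq1/(2\omega\beta)$. By Cauchy's estimate, $\|G''_\mu(z)\|\leq L$ for $|z|\leq1/(4\omega\beta)$. On the corresponding real interval each function $\langle f,G_\mu(z)u\rangle+Lz^2/2$ is convex, and so is their supremum.
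\end{proof}

\subsection{A class of systems with explicit gain}
The examples rest on the following lemma, proved in Section~\ref{p-real}.

\begin{lemma}\label{l-real}
Consider modes $(A_m,0,C_m)$ without input, and a vector $b$. Let $V_\tau(x)$ be the supremum of $\int|y|^2dt$ over the words in these modes, starting from $x$. Add the \emph{writing mode} $(-\frac12I,b,0)$.
\begin{enumerate}
\item[(i)] The gain of the enlarged system satisfies $g(\tau)^2=V_\tau(b)$.
\item[(ii)] Suppose that the original modes are one \emph{reading mode} $(-\frac12I,0,C)$ and \emph{silent modes} $(A_m,0,0)$. Then $g(\tau)=\sup_w|C\Phi_wb|$, where $\Phi_w$ ranges over the transition matrices of the words in the silent modes, including the empty word.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th-ex}(a)]
Take one silent mode $A$, and a row vector $C$ with $Cb=0$. The three matrices commute and are Hurwitz, so the system is exponentially stable under arbitrary switching. By Lemma~\ref{l-real}(ii),
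$$
g(\tau)=\sup_{t\geq\tau}|f(t)|,\qquad f(t)=Ce^{tA}b .
$$
A Jordan block of size two gives $f(t)=te^{-t}$. Then $g=1/e$ on $(0,1]$ and $g(\tau)=\tau e^{-\tau}$ for $\tau\geq1$, which is not convex.

In general, extend the given function continuously to $[0,\infty]$ so that it vanishes at both ends and is nonincreasing on $[\tau_1,\infty]$. By the Weierstrass theorem, the extension is a uniform limit of polynomials in $e^{-t}$ that vanish at $t=0$ and $t=\infty$. Each of these has the form $Ce^{tA}b$ with $A$ diagonal and Hurwitz.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-ex}(b)]
Take four modes, indexed by $(s,\sigma)\in\{-1,1\}^2$:
\begin{gather*}
\dot x_1=-\tfrac12x_1,\quad \dot x_2=-\tfrac12x_2+4(sx_1-x_2),\quad \dot x_3=-\tfrac12x_3-x_4,\quad \dot x_4=x_3-\tfrac12x_4,\\
y=\big(3(sx_1-x_2),\ (x_1+\sigma x_3)/\sqrt2\big).
\end{gather*}
Add the writing mode with $b=(1,0,1,0)$. The triangular structure gives exponential stability under arbitrary switching. We compute $V_\tau(b)$ for $\tau\geq1$.

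Starting from $b$, we have $x_1=e^{-t/2}$ and $x_3=e^{-t/2}\cos t$. Put $r=1-sx_2/x_1\in[0,2]$. Then $r(0)=1$, we have $\dot r=-4r$ while $s$ is constant, and $r$ jumps to $2-r$ when $s$ changes sign. Moreover
$$
|y|^2=9e^{-t}r^2+\tfrac12e^{-t}(1+\cos^2t)+\sigma e^{-t}\cos t,
$$
and $9e^{-t}r^2=-\frac d{dt}(e^{-t}r^2)$ between the jumps.

Consider an infinite sequence of letters, starting at the times $0=t_0<t_1<\cdots$. Let $\sigma_k$ be the value of $\sigma$ on $[t_k,t_{k+1})$, and let $r_k=r(t_k^-)$. Put $\chi_k=1$ if $s$ changes sign at $t_k$, and $\chi_k=0$ otherwise. With a constant $c_0$,
\begin{equation}\label{total}
\int_0^\infty|y|^2dt=c_0+4\sum_{k\geq1}\chi_ke^{-t_k}(1-r_k)+\sum_{k\geq0}\sigma_k\int_{t_k}^{t_{k+1}}e^{-t}\cos t\,dt .
\end{equation}
Write $\epsilon_0=e^{-4}<1/50$. All durations are at least $1$, so $r_k\leq2\epsilon_0$.

Changing one $\chi_j$ from $0$ to $1$ modifies $r_k$ by at most $2\epsilon_0^{k-j}$ for $k>j$. It therefore increases~\eqref{total} by at least
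$$
4e^{-t_j}\Big(1-2\epsilon_0-\frac{2\epsilon_0}{1-\epsilon_0}\Big)>0 .
$$
Next suppose that all $\chi_k=1$, and differentiate with respect to the duration $t_{j+1}-t_j$, keeping the other durations fixed. For $k>j$, the derivative of $t_k$ is $1$, and that of $r_k$ is at most $4r_{j+1}\leq8\epsilon_0$ in absolute value. So the derivative of~\eqref{total} is at most
$$
\sum_{k>j}e^{-t_k}\big(-4(1-2\epsilon_0)+32\epsilon_0+2\big)<0 .
$$
We can make these two improvements successively for each $j$ and pass to the limit, because the terms of index at least $k$ contribute $O(e^{-k})$. The supremum is thus attained with $\chi_k=1$ and $t_k=k\tau$. Optimizing the signs $\sigma_k$ gives
$$
g(\tau)^2=\varphi(\tau)+\sum_{k\geq0}|I_k(\tau)|,\qquad I_k(\tau)=\int_{k\tau}^{(k+1)\tau}e^{-t}\cos t\,dt .
$$
The function $\varphi=c_0+4\sum_{k\geq1}e^{-k\tau}(1-r_k)$ is analytic on $(1,\infty)$. Indeed $r_1=e^{-4\tau}$ and $r_{k+1}=(2-r_k)e^{-4\tau}$ are uniformly bounded for $\operatorname{Re}\tau>1$.

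Write $(e^{(\mathrm i-1)\tau}-1)/(\mathrm i-1)=\varrho(\tau)e^{\mathrm i\vartheta(\tau)}$, with $\varrho>0$ and $\vartheta$ smooth. Then
$$
I_k(\tau)=e^{-k\tau}\varrho(\tau)\cos(k\tau+\vartheta(\tau)).
$$
In any given subinterval of $(1,\infty)$, this function has a simple zero for large $k$. Since $|I'_k|\leq(2k+1)e^{-k}$, the series $\sum|I_k|$ can be differentiated term by term from the left and from the right. The derivative of each term has a nonnegative jump at every point, and a positive jump at a simple zero. Hence $g^2$, and so $g$, is nondifferentiable at every simple zero of every $I_k$.
\end{proof}

\subsection{A finite jump}
A \emph{sign word} is a piecewise constant function $s:[0,T)\to\{-1,1\}$, possibly empty. Write $1+h_1,\dots,1+h_p$ for the lengths of its maximal intervals of constancy, and put
$$
\ell(s)=\sum_i\min\{h_i^2,1\}.
$$
Let $s_{h,j}$ consist of $j$ repetitions of the following pattern: $+1$ during a time $1+h$, then $-1$ during a time $1-h$. For $r>0$, the symbol $\lim_r$ denotes the limit as $h\to0$ and $jh^2\to r$. Below, $c_1,\dots,c_4$ and $\ell_0$ are positive constants.

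We need two auxiliary systems, constructed in Sections~\ref{p-gate} and~\ref{p-psi}. The first loses almost nothing when all lengths are close to $1$. The second detects whether some of them are below $1$.

\begin{lemma}\label{l-gate}
There are Hurwitz matrices $A_{\pm1}\in\R^{2\times2}$, a unit vector $b_0$ and $\tau_1\in(1/2,1)$ such that the transition matrix $\Phi_s$ of $\dot x=A_sx$ has the following properties.
\begin{enumerate}
\item[(i)] $|\Phi_sb_0|\leq e^{-c_1\ell(s)}$ if all lengths are at least $\tau_1$.
\item[(ii)] $\liminf_r|\Phi_{s_{h,j}}b_0|\geq e^{-c_2r}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l-psi}
There are matrices $H_{\pm1}$, with spectra in the closed left half-plane, and a vector $z_0$ with the following properties. The solution of $\dot z=H_sz$, $z(0)=z_0$, has first coordinate constantly $1$. The final value $\Psi(s)$ of its last coordinate satisfies:
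\begin{enumerate}
\item[(i)] $|\Psi(s)|\leq c_3\ell(s)$ if all lengths are at least $1/2$;
\item[(ii)] $\Psi(s)\geq0$ if all lengths are at least $1$ and $\ell(s)\leq\ell_0$;
\item[(iii)] $\lim_r\Psi(s_{h,j})=-c_4r$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th-ex}(c)]
Let $\mathcal T_k$ be the Chebyshev polynomial of degree $k$. Put
$$
X=c_3\ell_0,\qquad p_k(x)=\mathcal T_k(1-2x/X),\qquad \nu=\lceil6k/(c_1\ell_0)\rceil .
$$
Choose $k$ so large that $2k^2c_4/X>\nu c_2$.

The tensor $(\Phi_sb_0)^{\otimes\nu}\otimes z^{\otimes k}$ solves a switched linear equation with two modes. Their matrices are Kronecker sums of $\nu$ copies of $A_{\pm1}$ and $k$ copies of $H_{\pm1}$, so they are Hurwitz. Take them as silent modes, with $b=b_0^{\otimes\nu}\otimes z_0^{\otimes k}$. The first coordinate of $z$ is $1$, so $p_k(\Psi)$ is a linear function of $z^{\otimes k}$. Let $C$ be the tensor product of the identity with this linear function. Lemma~\ref{l-real}(ii) gives
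$$
g(\tau)=\sup_sF(s),\qquad F(s)=|\Phi_sb_0|^\nu\,|p_k(\Psi(s))|,
$$
where $s$ ranges over the sign words with all lengths at least $\tau$.

Suppose that $\tau\geq\tau_1$, and write $\ell=\ell(s)$. Recall that $|\mathcal T_k(x)|\leq(2\max\{|x|,1\})^k$. If $\ell\geq\ell_0$, then
$$
|p_k(\Psi)|\leq(6\ell/\ell_0)^k\leq e^{6k\ell/\ell_0}\leq e^{\nu c_1\ell},
$$
so $F\leq1$. If $\ell\leq\ell_0$, then $|\Psi|\leq X$ and $F\leq\mathcal T_k(3)$. Hence $g$ is bounded on $[\tau_1,\infty)$.

If $\tau\geq1$ and $\ell\leq\ell_0$, then $\Psi\in[0,X]$, so $F\leq1$ in this case too. The empty word gives $F=1$. Thus $g=1$ on $[1,\infty)$.

If $\tau<1$, the words $s_{h,j}$ are admissible for small $h$. Since $\mathcal T_k(1+x)\geq1+k^2x$ for $x\geq0$,
$$
g(\tau)\geq e^{-\nu c_2r}\big(1+2k^2c_4r/X\big)\qquad\text{for all }r>0 .
$$
By the choice of $k$, the right-hand side exceeds $1$ for some small $r$, and it does not depend on $\tau$.
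\end{proof}

\section{Proofs of the technical lemmas}\label{s-tech}

\subsection{Proof of Lemma~\ref{l-bound}}\label{p-bound}
We have $(1+\eps)^{-2}\leq1-\eps/2$. By~\eqref{crude} and~\eqref{param}, every trajectory starting from $0$ along a word satisfies
\begin{equation}\label{feas}
\gamma^{-2}\|y\|_2^2+2\eta\|x\|_2^2\leq\|u\|_2^2 .
\end{equation}
For a word $v$, let $U_v(x_0)$ be the supremum in~\eqref{value} with $Q=0$ and $\xi=2\eta$. This function is nonnegative and homogeneous of degree two. It is convex, as a supremum of convex functions.

Suppose that $x_0$ is reached from $0$ at the end of a word $w$ with $\|u\|_2\leq\rho$. Applying~\eqref{feas} along $wv$ gives $U_v(x_0)\leq\rho^2$. By convexity and Assumption~\ref{as2}, $U_v(x)\leq\rho^2|x|^2$ for all $x$.

Consider now a time $t\leq2\tau$ after the beginning of a letter with mode $m$. The state $x$ at that time is reached with zero input from the state $e^{-tA_m}x$ at the beginning of the letter. So the value of the remaining problem is at most $\rho^2|e^{-tA_m}x|^2\leq\lambda|x|^2$. The Riccati solution represents this value as long as it exists. It therefore stays in $[0,\lambda I]$ and cannot escape. Smaller values of $\xi$ follow by monotonicity.

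For the two inequalities, apply~\eqref{energy} on the letter $a$. For the first, use $\xi=\eta$ and the terminal values $P_v\leq\bar P_v$. For the second, use $\xi=0$ and the common terminal value $P_v$. In both cases $E\geq0$ at the end of the letter, and $\|A_P\|\leq\beta+\beta^2\lambda$. Hence
$$
E(0)\geq\eta\int_0^\tau|x|^2dt\geq\eta\tau e^{-2(\beta+\beta^2\lambda)\tau}|x(0)|^2=\delta|x(0)|^2 .\qed
$$

\subsection{Proof of Lemma~\ref{l-grid}}\label{p-grid}
The first inequality is clear. Given a word, round each duration down to the grid, and let $\mu$ be the resulting signal. Change time linearly on each letter. The original system becomes $\dot x=(1+z)(A_\mu x+B_\mu u)$ with $0\leq z\leq1/J$, and the $L^2$ norms acquire the weight $1+z$. Its gain is therefore at most $(1+1/J)^{1/2}\|G_\mu(z)\|$. By~\eqref{Gz}, $\|G_\mu(z)-G_\mu(0)\|\leq L/J$. Finally $\|G_\mu(0)\|\leq g_J\leq\omega\beta^2$. \qed

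\subsection{Proof of Lemma~\ref{l-real}}\label{p-real}
(i) Use the writing mode on $[0,t]$, $t\geq\tau$, with $u(s)=e^{-(t-s)/2}$. The input has energy $1-e^{-t}$ and produces the state $(1-e^{-t})b$. Hence $g(\tau)^2\geq(1-e^{-t})V_\tau(b)$, and we let $t\to\infty$.

Conversely, suppose that $V_\tau(b)<\infty$. The function $V_\tau^{1/2}$ is subadditive and absolutely homogeneous. On a letter in one of the original modes,
$$
\int|y|^2dt+V_\tau(x_{\rm end})\leq V_\tau(x_{\rm start}).
$$
On a writing letter of duration $t$, we have $x_{\rm end}=e^{-t/2}x_{\rm start}+cb$ with $c^2\leq(1-e^{-t})\int u^2$. Subadditivity and the Cauchy--Schwarz inequality give
$$
V_\tau(x_{\rm end})\leq V_\tau(x_{\rm start})+V_\tau(b)\int u^2 .
$$
Summing along a word that starts from $0$ yields $\|y\|_2^2\leq V_\tau(b)\|u\|_2^2$.

(ii) Start from $b$. After a total time $r$ in the reading mode, the state is $e^{-r/2}\Phi_{w(r)}b$, where $w(r)$ is the word formed by the silent letters used so far. The output energy is $\int e^{-r}|C\Phi_{w(r)}b|^2dr$, which is at most $\sup_w|C\Phi_wb|^2$. This value is approached by following $w$ and then reading for a long time. \qed

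\subsection{Proof of Lemma~\ref{l-gate}}\label{p-gate}
Let $f(t)=|\sin t|/\sinh t$. On $(\pi,2\pi)$ we have $(\log f)''=\sinh^{-2}t-\sin^{-2}t<0$, and $f(t+\pi)\leq e^{-\pi}f(t)$ for $t>0$. So $f$ has a unique maximum point $t_*$ on $[\pi,\infty)$. It lies in $(\pi,2\pi)$ and is nondegenerate.

Choose $a>1$ with $(a-1/a)/2=1/f(t_*)$, and put
$$
\hat A=\begin{pmatrix}-1&-1/a\\ a&-1\end{pmatrix},\qquad A_1=t_*\hat A,\qquad A_{-1}=A_1^\top,\qquad \tau_1=\pi/t_* .
$$
The matrix $e^te^{t\hat A}$ has determinant $1$ and squared Frobenius norm $2+(a-1/a)^2\sin^2t$. Therefore
$$
-\log\|e^{t\hat A}\|=t-\arsinh\Big(\frac{f(t)}{f(t_*)}\sinh t\Big).
$$
On $[\pi,\infty)$ this function is nonnegative, vanishes only at $t_*$, has a positive second derivative there, and tends to infinity. Hence $\|e^{tA_{\pm1}}\|\leq\exp(-c_1\min\{(t-1)^2,1\})$ for $t\geq\tau_1$. This gives (i) for any unit vector $b_0$.

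Let $\Pi(h)=e^{(1-h)A_{-1}}e^{(1+h)A_1}$. The matrix $\Pi(0)$ is symmetric, with eigenvalues $1$ and $e^{-4t_*}$. Let $b_0$ be a unit eigenvector for the eigenvalue $1$. For small $h$, the leading eigenvalue of $\Pi(h)$ is real and analytic in $h$, and it is at most $1$ because $\|\Pi(h)\|\leq1$. So it is at least $1-c_2h^2$. Its spectral projector tends to $b_0b_0^\top$, and the other eigenvalue stays away from the unit circle. Since $\Phi_{s_{h,j}}=\Pi(h)^j$, (ii) follows. \qed

\subsection{Proof of Lemma~\ref{l-psi}}\label{p-psi}
With a constant $\Theta>0$ to be chosen, put
$$
\chi(t)=e^{-t/2}\big(2-t-\Theta\cos^2(\pi t/2)\big),\qquad \phi(t)=\chi(t)\sin^2(\pi t).
$$
The function $\phi''$ is a decaying exponential polynomial. So $\phi''(t)=f_2^\top e^{tH_0}f_1$ for some Hurwitz matrix $H_0$ and vectors $f_1,f_2$. Define $H_{\pm1}$ and $z_0$ by
$$
\dot z_1=0,\qquad \dot z_2=H_0z_2+sz_1f_1,\qquad \dot z_3=sf_2^\top z_2,\qquad z(0)=(1,0,0).
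$$
These matrices are block triangular, with spectra in the closed left half-plane.

Extend $s$ by zero, and let $\Delta_0,\dots,\Delta_p$ be its jumps, at the times $0=t_0<\dots<t_p=T$. They alternate in sign, with $|\Delta_i|=2$ inside and $|\Delta_i|=1$ at the ends. Since $\phi(0)=\phi'(0)=0$, two integrations give
\begin{equation}\label{psi}
\Psi(s)=\iint_{0<t'<t<T}s(t)s(t')\phi''(t-t')\,dt'dt=\sum_{i<k}(-1)^{k-i+1}|\Delta_i\Delta_k|\,\phi(t_k-t_i).
\end{equation}
Call $m=k-i$ the \emph{span} of a term. We have $t_k-t_i=m+h_{i+1}+\dots+h_k$, so
\begin{equation}\label{sin}
\sin^2\big(\pi(t_k-t_i)\big)\leq\pi^2m\sum_{i<l\leq k}\min\{h_l^2,1\}.
\end{equation}

(i) Each index $l$ occurs in at most $m$ terms of span $m$. As $t_k-t_i\geq m/2$, the factor $|\chi(t_k-t_i)|$ is exponentially small in $m$. Summing~\eqref{sin} proves (i).

(ii) Write $\Psi=\Psi_0+\Theta\Psi_1$, where $\Psi_0$ corresponds to $\Theta=0$. As in (i), $|\Psi_0|\leq c_5\ell$ with an absolute constant $c_5$. The terms of $\Psi_1$ are
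$$
(-1)^m|\Delta_i\Delta_k|\,e^{-t/2}\cos^2(\pi t/2)\sin^2(\pi t),\qquad t=t_k-t_i .
$$
Let all $h_l\geq0$ and let $\ell$ be small. The terms of even span are nonnegative. For odd $m$ we have $\cos^2(\pi t/2)\leq\pi^2m\ell/4$, so by~\eqref{sin} the terms of odd span sum to $O(\ell^2)$. If $p\geq2$, the terms of span $2$ sum to at least an absolute constant times
$$
\sum_l(h_l+h_{l+1})^2\geq\ell .
$$
Hence $\Psi_1\geq c_6\ell$ for $p\geq2$ and small $\ell$, with an absolute constant $c_6>0$. Taking $\Theta=c_5/c_6$ gives $\Psi\geq0$.

If $p=1$, then $\Psi=\phi(1+h_1)$. This is nonnegative for small $\ell$, because $\chi(1)>0$. If $p=0$, then $\Psi=0$. So (ii) holds for a suitable $\ell_0$.

(iii) For $s_{h,j}$, the terms of even span vanish, since $t_k-t_i$ is then an integer. There are $2j-m+1$ terms of odd span $m\leq2j$. Apart from at most two end terms, each equals $4\chi(m\pm h)\sin^2(\pi h)$. By dominated convergence, with $x=e^{-1/2}$,
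$$
\lim\nolimits_r\Psi(s_{h,j})=8\pi^2r\sum_{m\text{ odd}}(2-m)x^m=8\pi^2r\,\frac{x(1-3x^2)}{(1-x^2)^2}.
$$
This is negative because $e<3$. \qed

\section{Further discussions}\label{s-dis}

\subsection{Sharpness of the contraction rate}
Take $n=M=1$, $A=-1$ and $B=C=1$, so that $g=1$. Equation~\eqref{ric} reads $-\dot P=P^2-2P+\gamma^{-2}+\eta$. For $\gamma=1+\eps$, its stable equilibrium attracts at the rate $2\sqrt{1-\gamma^{-2}-\eta}=O(\sqrt\eps)$. The order of the rate in Theorem~\ref{th-contr} therefore cannot be improved. We do not claim that the operation count in Theorem~\ref{th-algo} is optimal.

\subsection{Absence of a vertical asymptote}
Hespanha's second question supposes that an unbounded $g$ has a vertical asymptote. This need not be so. In Lemma~\ref{l-real}(ii), take the silent modes $A$ and $A^\top$, with
$$
A=\begin{pmatrix}-1&0\\2\sinh1&-1\end{pmatrix},\qquad b=\begin{pmatrix}1\\0\end{pmatrix},\qquad C=I .
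$$
Then $\|e^{tA}\|=\exp(\arsinh(t\sinh1)-t)$, which for $t>0$ is at most $1$ exactly when $t\geq1$. So $g=1$ on $[1,\infty)$. For $\tau<1$, the matrix $e^{\tau A^\top}e^{\tau A}$ has positive entries and spectral radius greater than $1$, so $g(\tau)=\infty$.

\subsection{Scope of the results}
We have not addressed the stability problems behind Hespanha's first two questions, and the algorithm takes the constants $K,\alpha,\rho$ as data. Its cost is counted in exact matrix operations.

The formulation in~\cite{Hes04} also allows a feedthrough term $D_\mu u$ in the output. Theorem~\ref{th-semi} holds in that case with the same proof, since one only adds to~\eqref{Gz} an operator independent of $z$. The examples of Theorem~\ref{th-ex} apply as they stand. Theorems~\ref{th-contr} and~\ref{th-algo} are proved only without feedthrough, which is the setting of~\cite{CMS}.

\begin{thebibliography}{McE07}

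\bibitem[CC17]{CC} G.~Chesi and P.~Colaneri. Homogeneous rational Lyapunov functions for performance analysis of switched systems with arbitrary switching and dwell time constraints. \emph{IEEE Trans. Automat. Control}, 62, 2017.

\bibitem[CMS17]{CMS} Y.~Chitour, P.~Mason, and M.~Sigalotti. A characterization of switched linear control systems with finite $L_2$-gain. \emph{IEEE Trans. Automat. Control}, 62, 2017.

\bibitem[GC10]{GC} J.~C. Geromel and P.~Colaneri. $H_\infty$ and dwell time specifications of continuous-time switched linear systems. \emph{IEEE Trans. Automat. Control}, 55, 2010.

\bibitem[GQ14]{GQ} S.~Gaubert and Z.~Qu. The contraction rate in Thompson's part metric of order-preserving flows on a cone: application to generalized Riccati equations. \emph{J. Differential Equations}, 256, 2014.

\bibitem[Hes03]{Hes03} J.~P. Hespanha. Root-mean-square gains of switched linear systems. \emph{IEEE Trans. Automat. Control}, 48, 2003.

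\bibitem[Hes04]{Hes04} J.~P. Hespanha. $L_2$-induced gains of switched linear systems. Problem~4.1 in V.~D. Blondel and A.~Megretski, editors, \emph{Unsolved Problems in Mathematical Systems and Control Theory}. Princeton University Press, 2004.

\bibitem[HH10]{HH} K.~Hirata and J.~P. Hespanha. $L_2$-induced gain analysis of switched linear systems via finitely parametrized storage functions. In \emph{Proc. American Control Conference}, 2010.

\bibitem[HM99]{HM} J.~P. Hespanha and A.~S. Morse. Input-output gains of switched linear systems. In V.~D. Blondel, E.~D. Sontag, M.~Vidyasagar, and J.~C. Willems, editors, \emph{Open Problems in Mathematical Systems and Control Theory}. Springer, 1999.

\bibitem[LD06]{LD} J.-W. Lee and G.~E. Dullerud. Optimal disturbance attenuation for discrete-time switched and Markovian jump linear systems. \emph{SIAM J. Control Optim.}, 45, 2006.

\bibitem[LL07]{LL} J.~Lawson and Y.~Lim. A Birkhoff contraction formula with applications to Riccati equations. \emph{SIAM J. Control Optim.}, 46, 2007.

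\bibitem[LR06]{LR} B.~Lincoln and A.~Rantzer. Relaxing dynamic programming. \emph{IEEE Trans. Automat. Control}, 51, 2006.

\bibitem[LW94]{LW} C.~Liverani and M.~P. Wojtkowski. Generalization of the Hilbert metric to the space of positive definite matrices. \emph{Pacific J. Math.}, 166, 1994.

\bibitem[McE07]{McE} W.~M. McEneaney. A curse-of-dimensionality-free numerical method for solution of certain HJB PDEs. \emph{SIAM J. Control Optim.}, 46, 2007.

\bibitem[MH08]{MH} M.~Margaliot and J.~P. Hespanha. Root-mean-square gains of switched linear systems: a variational approach. \emph{Automatica}, 44, 2008.

\bibitem[Qu13]{Qu} Z.~Qu. Contraction of Riccati flows applied to the convergence analysis of a max-plus curse of dimensionality free method. arXiv:1301.4777, 2013.

\bibitem[Wil71]{Wil} J.~C. Willems. Least squares stationary optimal control and the algebraic Riccati equation. \emph{IEEE Trans. Automat. Control}, 16, 1971.

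\end{thebibliography}

\end{document}
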